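\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{charter}
\usepackage[a4paper,width=16.5cm,top=3cm,bottom=3cm]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\diff}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\oP}{\mathcal{P}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Limit theorems for coefficients: a short proof]{A short proof of the Berry-Esseen bound and the Local Limit Theorem for the coefficients of products of random matrices}
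\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a product $S_n$ of i.i.d.\ invertible real matrices whose law has an exponential moment and is proximal and strongly irreducible. Dinh, Kaufmann and Wu proved a Berry-Esseen bound with rate $O(1/\sqrt n)$ and a uniform Local Limit Theorem for the coefficients of $S_n$. We deduce both results from Le Page's classical theorems for $\log\|S_nv\|$ and a standard large deviation estimate. The deduction is elementary. It consists of one conditioning lemma and the remark that the modulus of a linear form is a limit of Euclidean norms.
\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification 2020:} \texttt{60B15, 60B20, 60F05}.

\section{Introduction}

Fix $d\geq 2$ and a probability measure $\mu$ on $G:=\GL_d(\R)$. Given independent random matrices $g_1,g_2,\ldots$ of law $\mu$, put
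$$S_0:={\rm id},\qquad S_n:=g_n\cdots g_1.$$
The growth of $\norm{S_nv}$, where $v\in\R^d\setminus\{0\}$ and $\norm{\cdot}$ is the standard Euclidean norm, has been well understood since the work of Le Page \cite{lepage}; see the books \cite{BL,BQ:book}. This note is about the \textit{coefficients} $\lp f,S_nv\rp:=f(S_nv)$, where $f$ is a non-zero linear form. They are harder to study because their logarithm is singular where $S_nv$ meets $\ker f$. By convention, $\log 0=-\infty$ belongs to no interval of $\R$.

Our hypotheses are the usual ones. Write $N(g):=\max(\norm g,\norm{g^{-1}})$. The measure $\mu$ has a \textit{finite exponential moment} if $\E\big(N(g_1)^\varepsilon\big)<\infty$ for some $\varepsilon>0$. Let $\Gamma_\mu$ be the closed semigroup generated by the support of $\mu$. It is \textit{proximal} if one of its elements has a simple eigenvalue which is strictly larger in modulus than all the others. It is \textit{strongly irreducible} if it leaves invariant no finite union of proper non-zero subspaces of $\R^d$. The \textit{first Lyapunov exponent} is $\gamma:=\lim_n\frac1n\E\big(\log\norm{S_n}\big)$.

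We give a new proof of the following two theorems of Dinh, Kaufmann and Wu \cite{DKW}.

\begin{mainthm}\label{thm:BE}
Suppose that $\mu$ has a finite exponential moment and that $\Gamma_\mu$ is proximal and strongly irreducible. There exist $\varrho>0$ and $C>0$ such that
$$\bigg|\Prob\Big(\log\frac{|\lp f,S_nv\rp|}{\norm f\norm v}-n\gamma\in\sqrt n\,J\Big)-\frac1{\sqrt{2\pi}\,\varrho}\int_Je^{-\frac{s^2}{2\varrho^2}}\,\diff s\bigg|\leq\frac C{\sqrt n}$$
for all $n\geq1$, all intervals $J\subset\R$ and all non-zero $v\in\R^d$ and $f\in(\R^d)^*$.
\end{mainthm}

\begin{mainthm}\label{thm:LLT}
Under the same hypotheses and with the same $\varrho$, for all real numbers $a<b$,
$$\lim_{n\to\infty}\,\sup_{t,v,f}\bigg|\sqrt n\,\Prob\Big(t+\log\frac{|\lp f,S_nv\rp|}{\norm f\norm v}-n\gamma\in[a,b]\Big)-e^{-\frac{t^2}{2\varrho^2n}}\frac{b-a}{\sqrt{2\pi}\,\varrho}\bigg|=0,$$
where the supremum runs over all $t\in\R$ and all non-zero $v\in\R^d$ and $f\in(\R^d)^*$.
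\end{mainthm}

\medskip

\noindent\textbf{Related works.} The case $t=0$ of Theorem \ref{thm:LLT} was first obtained by Grama, Quint and Xiao \cite{GQX}. Versions with target functions, Edgeworth expansions and moderate deviations were later proved in \cite{DKW:targets,XGL:edgeworth,XGL:moderate}; we do not treat these refinements. All these works, like \cite{DKW}, study the joint law of the norm and the direction of $S_nv$. They cut the projective space into annuli around $\ker f$ and apply transfer operator estimates to test functions adapted to the annuli, keeping track of their H\"older norms. Our proof uses no limit theorem for the joint law, no partition of unity and no spectral estimate beyond those behind Le Page's theorems.

The closest argument to ours is that of Cuny, Dedecker, Merlev\`ede and Peligrad \cite{CDMP:coeff}. They also compare the coefficient directly with the norm. They bound the difference of the logarithms by $O(\log n)$ outside a small event, and obtain the rate $O(\log n/\sqrt n)$. Lemma \ref{lemma:key} below removes this loss. It is a concentration inequality for an interval of random length, a type of estimate used by Chen and Shao \cite{chen-shao} for nonlinear statistics of independent variables. Conditioning on all but the last few matrices is a familiar device, see for instance \cite[Chapter 14]{BQ:book}.

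It is conjectured in \cite{DKW} that Theorem \ref{thm:BE} only requires a third moment of $\log N(g_1)$. As a by-product, we show that under this condition the bound for the coefficients follows from the bound for $\log\norm{S_nv}$. The latter is the subject of a recent preprint of Cai, Shao, Xiao and Zhang \cite{CSXZ}.

\medskip

\noindent\textbf{Overview of the proofs.} For unit $v$ and $f$, write
$$\log|\lp f,S_nv\rp|-n\gamma=Z_n-D_n,\qquad\text{where }Z_n:=\log\norm{S_nv}-n\gamma\ \text{ and }\ D_n\geq0.$$
The two sides of a threshold $t$ can separate $Z_n$ from $Z_n-D_n$ only if $|Z_n-t|\leq D_n$. Suppose that this happens with $D_n\approx k$. Then the first $n-k$ matrices have typically brought the walk within $O(k)$ of $t$, which has probability $O(k/\sqrt n)$. Whatever these matrices are, the last $k$ ones produce $D_n\geq k$ with probability $O(e^{-ck})$. Multiplying and summing over $k$ gives $O(1/\sqrt n)$, hence Theorem \ref{thm:BE}.

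For Theorem \ref{thm:LLT}, we approximate $|f(w)|$ by $\big(f(w)^2+\epsilon^2\norm w^2\big)^{1/2}$. This is a Euclidean norm, so Le Page's Local Limit Theorem applies to it after a change of basis. The approximation is good unless $D_n$ is large, and that case is covered by the same sum over $k$, restricted to large $k$.

\medskip

\noindent\textbf{Organization of the article.} Section \ref{sec:prelim} states the two classical results that we use. Sections \ref{sec:BE} and \ref{sec:LLT} contain the proofs of Theorems \ref{thm:BE} and \ref{thm:LLT}. Section \ref{sec:moment}, which is not needed for these proofs, deals with the third moment condition.

\medskip

\noindent\textbf{Notations.} We write $\Prob$ and $\E$ for probability and expectation, and $\mathbf 1$ for indicator functions. The constants implied by $\lesssim$ never depend on $n,k,t,v$ or $f$.

\section{Preliminary results}\label{sec:prelim}

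In Sections \ref{sec:prelim}--\ref{sec:LLT}, the measure $\mu$ satisfies the hypotheses of Theorem \ref{thm:BE}.

\subsection{Limit theorems for the norm cocycle}

For $g\in G$ and $x=[v]\in\P^{d-1}$, the \textit{norm cocycle} is $\sigma(g,x):=\log(\norm{gv}/\norm v)$. Note that $|\sigma(g,x)|\leq\log N(g)$. Put
$$Z_n:=\sigma(S_n,x)-n\gamma.$$

\begin{theorem}[Le Page \cite{lepage}; see also \cite{BL,BQ:book}]\label{thm:lepage}
There is a constant $\varrho>0$ such that, with $h(s):=\frac1{\sqrt{2\pi}\,\varrho}e^{-s^2/(2\varrho^2)}$, we have
\begin{equation}\label{eq:BE-norm}
\Big|\Prob\big(Z_n\in\sqrt n\,J\big)-\int_Jh(s)\,\diff s\Big|\lesssim\frac1{\sqrt n}
\end{equation}
uniformly in $n\geq1$, $x\in\P^{d-1}$ and the interval $J\subset\R$. Moreover, for all real $a<b$,
\begin{equation}\label{eq:LLT-norm}
\lim_{n\to\infty}\,\sup_{t\in\R,\;x\in\P^{d-1}}\Big|\sqrt n\,\Prob\big(t+Z_n\in[a,b]\big)-(b-a)\,h(t/\sqrt n)\Big|=0.
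\end{equation}
\end{theorem}

The non-arithmeticity condition imposed in \cite{lepage} for the Local Limit Theorem is automatic under our hypotheses, see \cite{guivarch:2008,BQ:book}.

\begin{remark}
Theorem \ref{thm:lepage} appears in the literature in several forms. We recall how the above form follows from the standard spectral facts, which are also the starting point of \cite{DKW}. Nothing in this remark is used later.

Let $\oP_{i\xi}\varphi(x):=\E\big(e^{i\xi\sigma(g_1,x)}\varphi(g_1x)\big)$, acting on H\"older functions of small exponent, so that $\E(e^{i\xi Z_n})=e^{-in\gamma\xi}\oP_{i\xi}^n1(x)$. For small real $\xi$, one has $\oP^n_{i\xi}1=\lambda_{i\xi}^n(1+O(|\xi|))+O(|\xi|\beta^n)$, where $0<\beta<1$ and $\log\lambda_{i\xi}=i\gamma\xi-\varrho^2\xi^2/2+O(|\xi|^3)$, see \cite[V.4]{BL}. On compact subsets of $\R\setminus\{0\}$, the norm of $\oP_{i\xi}^n$ decays exponentially, see \cite[Chapter 15]{BQ:book}. So, for some $\xi_0>0$ and uniformly in $x$,
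$$e_n(\xi):=\big|\E(e^{i\xi Z_n})-e^{-n\varrho^2\xi^2/2}\big|\lesssim(|\xi|+n|\xi|^3)e^{-n\varrho^2\xi^2/4}+|\xi|\beta^n\quad\text{for }|\xi|\leq\xi_0.$$
Thus $\int_{-\xi_0}^{\xi_0}e_n(\xi)|\xi|^{-1}\diff\xi=O(1/\sqrt n)$, and Esseen's inequality \cite[XVI.3]{feller} gives \eqref{eq:BE-norm}. Also, $\int_{-T}^Te_n(\xi)\,\diff\xi=O(1/n)$ for each $T$. If $\psi$ is continuous and integrable with compactly supported Fourier transform, the inversion formula then gives $\sqrt n\,\E\big(\psi(t+Z_n)\big)=h(t/\sqrt n)\int\psi+o(1)$ uniformly in $t$ and $x$. This implies \eqref{eq:LLT-norm}, because $\mathbf 1_{[a,b]}$ lies between two such functions with arbitrarily close integrals \cite{vaaler}.
\end{remark}

\subsection{A large deviation estimate}

For $x=[v]\in\P^{d-1}$ and $y=[f]\in(\P^{d-1})^*$, put
$$\Delta(x,y):=\frac{|\lp f,v\rp|}{\norm f\norm v}\in[0,1].$$
The next result is a form of Guivarc'h's regularity theorem for the stationary measure \cite{guivarch:1990}.

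\begin{proposition}[{\cite[Lemma 14.11]{BQ:book}}]\label{prop:LD}
There are constants $C_0,c_0>0$ such that
$$p_k(y):=\sup_{x\in\P^{d-1}}\Prob\big(\Delta(S_kx,y)\leq e^{-k}\big)\leq C_0e^{-c_0k}$$
for all integers $k\geq0$ and all $y\in(\P^{d-1})^*$.
\end{proposition}

\section{Berry-Esseen bound for coefficients}\label{sec:BE}

From now on $v$ and $f$ have norm one, $x:=[v]$ and $y:=[f]$. Set
$$X_n:=\log|\lp f,S_nv\rp|-n\gamma,\qquad D_n:=-\log\Delta(S_nx,y)\in[0,\infty],$$
so that $X_n=Z_n-D_n$.

We need two consequences of Section \ref{sec:prelim}. Since $h$ is bounded, \eqref{eq:BE-norm} gives
\begin{equation}\label{eq:concentration}
\Prob\big(|Z_m-t|\leq r\big)\lesssim\frac r{\sqrt m}\qquad\text{for }m\geq1,\ t\in\R,\ r\geq1.
\end{equation}
Next, $S_nx$ is the image of $S_{n-k}x$ by $g_n\cdots g_{n-k+1}$. This matrix has the law of $S_k$ and is independent of $g_1,\ldots,g_{n-k}$. Hence
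\begin{equation}\label{eq:last-steps}
\Prob\big(D_n\geq k\;\big|\;g_1,\ldots,g_{n-k}\big)\leq p_k(y)\qquad\text{for }0\leq k\leq n.
\end{equation}

Both main theorems rest on the following lemma.

\begin{lemma}\label{lemma:key}
For every $L\geq0$ there are constants $C,c>0$, depending only on $\mu$ and $L$, such that for all $n\geq1$, all $t\in\R$ and all integers $0\leq K\leq n/2$,
$$\Prob\big(D_n\geq K,\ |Z_n-t|\leq D_n+L\big)\leq\frac{Ce^{-cK}}{\sqrt n}.$$
\end{lemma}

\begin{proof}
The variables $\ell_j:=1+|\gamma|+\log N(g_j)\geq1$ are i.i.d., and $|Z_j-Z_{j-1}|\leq\ell_j-1$. Let $T_k:=\ell_1+\cdots+\ell_k$. For a constant $M>0$ to be chosen below, put
$$q_k:=\E\big(T_k\mathbf 1_{T_k>Mk}\big).$$

Fix an integer $0\leq k<n/2$ and consider the event
$$E_k:=\big\{k\leq D_n<k+1,\ |Z_n-t|\leq D_n+L\big\}.$$
The variable $W:=T_n-T_{n-k}$ has the law of $T_k$ and is independent of $Z_{n-k}$. Since $|Z_n-Z_{n-k}|\leq W-k$, on $E_k$ we have $|Z_{n-k}-t|\leq W+L+1$. Therefore,
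$$\Prob(E_k)\leq\Prob\big(|Z_{n-k}-t|\leq Mk+L+1,\ D_n\geq k\big)+\Prob\big(|Z_{n-k}-t|\leq W+L+1,\ W>Mk\big).$$
In the first term, condition on $g_1,\ldots,g_{n-k}$ and use \eqref{eq:last-steps}, then \eqref{eq:concentration}. In the second, condition on $W$ and use \eqref{eq:concentration}, noting that $W\geq1$ when $W>Mk$. As $n-k>n/2$, we obtain
$$\Prob(E_k)\lesssim\frac{(k+1)p_k(y)+q_k}{\sqrt n}.$$
The remaining values of $D_n$, including $\infty$, are those with $D_n\geq m:=\lceil n/2\rceil$. By \eqref{eq:last-steps}, they have probability at most $p_m(y)\leq(m+1)p_m(y)/\sqrt n$. Adding these bounds gives
\begin{equation}\label{eq:series}
\Prob\big(D_n\geq K,\ |Z_n-t|\leq D_n+L\big)\lesssim\frac1{\sqrt n}\sum_{k\geq K}\big((k+1)p_k(y)+q_k\big).
\end{equation}

Now choose $\varepsilon>0$ with $\E(e^{\varepsilon\ell_1})<\infty$, and $M$ with $e^{-\varepsilon M}\E(e^{\varepsilon\ell_1})\leq e^{-2}$. Markov's inequality gives $\Prob(T_k>Mk)\leq e^{-2k}$, so $q_k\lesssim ke^{-k}$ by Cauchy-Schwarz. By Proposition \ref{prop:LD}, the terms of the series in \eqref{eq:series} then decay exponentially, uniformly in $y$. The lemma follows.
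\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
Suppose that exactly one of $X_n$ and $Z_n$ belongs to $\sqrt n\,J$. If $D_n<\infty$, the segment $[X_n,Z_n]$ contains a finite endpoint $t$ of $\sqrt n\,J$, and then $|Z_n-t|\leq D_n$. If $D_n=\infty$, the same inequality holds with $t=0$. Applying Lemma \ref{lemma:key} with $K=L=0$ to these at most three values of $t$, we get
$$\big|\Prob(X_n\in\sqrt n\,J)-\Prob(Z_n\in\sqrt n\,J)\big|\lesssim\frac1{\sqrt n}.$$
Together with \eqref{eq:BE-norm}, this proves the theorem.
\end{proof}

\section{Local limit theorem for coefficients}\label{sec:LLT}

Call a norm on $\R^d$ \textit{Euclidean} if it comes from some inner product. We first note that the choice of inner product does not matter in \eqref{eq:LLT-norm}.

\begin{lemma}\label{lemma:any-norm}
Let $\norm{\cdot}_*$ be a Euclidean norm. Then \eqref{eq:LLT-norm} holds, with the same $h$, when $Z_n$ is replaced by $\log\norm{S_nv}_*-n\gamma$, where $x=[v]$ and $\norm v=1$.
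\end{lemma}

\begin{proof}
Write $\norm w_*=\norm{Aw}$ with $A\in G$. The law $\mu'$ of $Ag_1A^{-1}$ again satisfies the hypotheses of Theorem \ref{thm:BE}, and
$$\log\norm{S_nv}_*=\sigma(AS_nA^{-1},Ax)+\log\norm{Av}.$$
We have $|\sigma(AS_nA^{-1},Ax)-\sigma(S_n,x)|\leq2\log N(A)$. By \eqref{eq:BE-norm}, the measures $\mu$ and $\mu'$ therefore have the same constants $\gamma$ and $\varrho$. Apply \eqref{eq:LLT-norm} to $\mu'$ with $t+\log\norm{Av}$ in place of $t$. This bounded shift changes $h(t/\sqrt n)$ by $O(1/\sqrt n)$, because $h$ is Lipschitz.
\end{proof}

Next we approximate all linear forms by finitely many norms. The finiteness will give the uniformity in $f$.

\begin{lemma}\label{lemma:net}
For every integer $K\geq2$ there is a finite family of Euclidean norms with the following property. For each unit linear form $f$, some member $\norm{\cdot}_*$ of the family satisfies, for all $w$ with $\norm w=1$,
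\begin{enumerate}
\item $\frac12|f(w)|\leq\norm w_*\leq2$;
\item $\big|\log\norm w_*-\log|f(w)|\big|\leq4e^{-K}$ if $|f(w)|\geq e^{-K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon:=e^{-2K}$. Take the norms
$$\norm w_*:=\big(f_0(w)^2+\epsilon^2\norm w^2\big)^{1/2},$$
where $f_0$ runs over a finite $\epsilon$-dense subset of the unit sphere of $(\R^d)^*$. Given $f$, choose $f_0$ with $\norm{f-f_0}\leq\epsilon$. For $\norm w=1$ we have $|f(w)|\leq|f_0(w)|+\epsilon\leq2\norm w_*$ and $\norm w_*\leq2$, which is (1). We also have $\big|\norm w_*-|f(w)|\big|\leq2\epsilon$. If $|f(w)|\geq e^{-K}$, the ratio $\norm w_*/|f(w)|$ is thus within $2e^{-K}\leq1/2$ of $1$. Since $|\log(1+u)|\leq2|u|$ for $|u|\leq1/2$, we get (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LLT}]
Let $L:=1+\max(|a|,|b|)$. Fix an integer $K\geq2$ so large that $\eta:=4e^{-K}<(b-a)/2$. Let $\norm{\cdot}_*$ be the norm associated with $f$ by Lemma \ref{lemma:net}, and put $Y_n:=\log\norm{S_nv}_*-n\gamma$. For $w=S_nv/\norm{S_nv}$ we have $|f(w)|=e^{-D_n}$, so that lemma gives
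$$|Y_n-Z_n|\leq D_n+1,\qquad\text{and}\qquad|Y_n-X_n|\leq\eta\ \text{ if }D_n<K.$$
If $D_n\geq K$ and at least one of $t+X_n$ and $t+Y_n$ belongs to $[a,b]$, then the event
$$B:=\big\{D_n\geq K,\ |Z_n+t|\leq D_n+L\big\}$$
occurs. Consequently,
\begin{align*}
\Prob\big(t+X_n\in[a,b]\big)&\leq\Prob\big(t+Y_n\in[a-\eta,b+\eta]\big)+\Prob(B),\\
\Prob\big(t+X_n\in[a,b]\big)&\geq\Prob\big(t+Y_n\in[a+\eta,b-\eta]\big)-\Prob(B).
\end{align*}
By Lemma \ref{lemma:key}, $\sqrt n\,\Prob(B)\leq Ce^{-cK}$ for $n\geq2K$, with $C$ and $c$ independent of $K$. Lemma \ref{lemma:any-norm} applies to the two terms involving $Y_n$. The convergence there is uniform in $t$ and $v$, and also in $f$, since only finitely many norms occur. Hence
$$\limsup_{n\to\infty}\,\sup_{t,v,f}\Big|\sqrt n\,\Prob\big(t+X_n\in[a,b]\big)-(b-a)\,h(t/\sqrt n)\Big|\leq8e^{-K}h(0)+Ce^{-cK}.$$
Letting $K\to\infty$ completes the proof.
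\end{proof}

\section{The third moment condition}\label{sec:moment}

The derivation of \eqref{eq:series} used only \eqref{eq:BE-norm} and the independence of the $g_j$. This leads to the following statement.

\begin{proposition}\label{prop:third}
Suppose that $\Gamma_\mu$ is proximal and strongly irreducible and that $\E\big((\log N(g_1))^3\big)<\infty$. If the bound \eqref{eq:BE-norm} holds for $\mu$, then so does the conclusion of Theorem \ref{thm:BE}.
\end{proposition}

The bound \eqref{eq:BE-norm} is proved under a fourth moment condition in \cite[Theorem 2.2]{CDMP:norm}, so Theorem \ref{thm:BE} holds in that case. Theorem 2.1 of the preprint \cite{CSXZ} states \eqref{eq:BE-norm} under the third moment condition. Granting that result, Proposition \ref{prop:third} settles the conjecture of \cite{DKW}.

\begin{proof}
By \eqref{eq:series} and the proof of Theorem \ref{thm:BE}, it suffices to bound $\sum_k(k+1)p_k(y)$ uniformly in $y$, and to show that $\sum_kq_k<\infty$ for some $M$. Let $\nu$ be the $\mu$-stationary probability measure on $\P^{d-1}$, and let $\dist$ be the sine of the angle between two lines. Under the present hypotheses, the following facts are known.
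\begin{enumerate}
\item $\sup_y\int|\log\Delta(w,y)|^2\,\diff\nu(w)<\infty$, see \cite[Proposition 4.5]{BQ:CLT}.
\item For some $0<c\leq1$, the numbers $r_k:=\sup_{x,w}\Prob\big(\dist(S_kx,S_kw)>e^{-ck}\big)$ satisfy $\sum_kk\,r_k<\infty$, see \cite[Lemma 6]{CDJ}.
\item $\sum_kk\,\Prob\big(T_k>(\E(\ell_1)+1)k\big)<\infty$, by the Baum-Katz theorem \cite{baum-katz} for i.i.d.\ variables with a third moment.
\end{enumerate}

The function $\Delta(\cdot,y)$ is the distance to the hyperplane $\P(\ker f)$, so it is $1$-Lipschitz. Comparing $S_kx$ with $S_kw$ and integrating with respect to the stationary measure $\diff\nu(w)$ gives
$$p_k(y)\leq r_k+\nu\big\{w:\Delta(w,y)\leq2e^{-ck}\big\}.$$
By (1) and (2), the sum $\sum_k(k+1)p_k(y)$ is bounded uniformly in $y$.

Take $M:=\E(\ell_1)+2$. For $k\geq1$, symmetry gives $q_k=k\,\E(\ell_k\mathbf 1_{T_k>Mk})$. Splitting according to whether $\ell_k>k$ or not, and using the independence of $\ell_k$ and $T_{k-1}$, we get
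$$q_k\leq k\,\E\big(\ell_1\mathbf 1_{\ell_1>k}\big)+k\,\E(\ell_1)\,\Prob\big(T_{k-1}>(M-1)k\big).$$
The first terms add up to at most $\E(\ell_1^3)$. The second ones are summable by (3), since $T_{k-1}\leq T_k$.
\end{proof}

\end{document}
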